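# Unitary braided tensor products for noncompact quantum groups of Hermitian type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tensor products of positive-energy representations of $U_q(\mathfrak g)$ at $q=e^{i\pi/\kappa}$, for every simple Lie algebra of Hermitian type and every real $\kappa>h^\vee-1$. The invariant inner product on their multiplicity spaces is shown to be positive definite below a cutoff, which for the Anti-de Sitter groups is $E+s\le\kappa$. All classical unitary positive-energy representations below the cutoff, including massless ones and singletons, thus become the simple objects of a braided $C^*$-tensor category with unitary braiding. This is a noncompact counterpart of the theorem of Wenzl and Xu. The cutoff is optimal up to two units. We deduce unitarity of Knizhnik–Zamolodchikov monodromy, and an obstruction to defining bosons and fermions by the braiding.

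## 1 Introduction

A quantum theory with a given symmetry needs more than its one-particle representations. The states of several particles must form a Hilbert space, and regrouping or exchanging the particles must preserve probabilities. For quantum groups with $|q|=1$ this is a serious problem. The star reverses the coproduct, so the product of two invariant inner products is not invariant. It can be corrected by the $\mathcal R$-matrix, but the corrected form is in general indefinite.

For compact groups at suitable roots of unity, Kirillov [4] defined the corrected form, and Wenzl [5] and Xu [6] proved that it is positive on the fusion product. For noncompact groups, Steinacker [1] found finite-dimensional unitary representations of $U_q(SO(2,3))$ and a different truncated tensor product, which keeps the states of low energy. He showed that for integral weights it is associative and has unitarizable summands. Induced inner products are discussed in [2], and one-particle representations of other real forms in [3]. Positivity is also known for particular braid group representations, among them those of Burau and Lawrence–Krammer [11] and those of Hecke algebras [12]. We know of no general noncompact version of the Wenzl–Xu theorem.

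We prove such a theorem here (Theorems 4.4 and 4.6). It covers $su(p,p')$, $sp(2n,\mathbb R)$, $so^*(2n)$, $so(2,d)$, $E_{6(-14)}$ and $E_{7(-25)}$, and all their unitary positive-energy representations, with arbitrary real energies. This is the natural range of the problem: a tensor product of two infinite-dimensional irreducible Harish-Chandra modules decomposes discretely only if both are highest, or both lowest, weight modules of a Hermitian group [13]. In contrast with the compact case, $q$ need not be a root of unity. For $so(2,3)$ and integral weights, the product is that of [1], with the same cutoff.

As in [1, 5], positivity is transported from $q=1$ by continuity. The work lies in showing that the form never degenerates on the way, although the tensor products are not semisimple at many of the intermediate points. We show that below the cutoff the projector onto singular vectors has no pole, because it is a polynomial in the centers of $U_q(\mathfrak g)$ and $U_q(\mathfrak k)$. The use of such projectors to study forms on singular vectors has a precedent in Mudrov's work [14].

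Section 2 exhibits the cutoff in rank one. Section 3 collects the necessary facts and defines the inner product. Section 4 contains the main theorems and their consequences.

## 2 Two-particle states of $U_q(SO(2,1))$

Let $q^x=e^{i\pi tx}$ and $[x]=\sin(\pi tx)/\sin(\pi t)$, with $t$ real. The algebra is given by
$$[H,X^\pm]=\pm2X^\pm,\qquad [X^+,X^-]=[H],\qquad (X^+)^*=-X^-,$$
$$\Delta(X^\pm)=X^\pm\otimes q^{H/2}+q^{-H/2}\otimes X^\pm .$$
We take $-H$ as the energy, so that positive-energy modules are highest weight modules. This is opposite to the convention of [1].

Let $v,w$ be highest weight vectors of norm one and energies $e_1,e_2>0$. Then $(X^-v,X^-v)=[e_1]$. The vector
$$x=q^{e_1/2}[e_2]\,X^-v\otimes w-q^{-e_2/2}[e_1]\,v\otimes X^-w$$
is singular, i.e. killed by $X^+$, and has energy $e_1+e_2+2$. Let $x'$ be the corresponding vector in the opposite product. The two products are paired invariantly by
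$$\langle a\otimes b,\,b'\otimes a'\rangle=(a,a')(b,b'). \tag{1}$$
The braiding maps $x$ to $-q^{e_1e_2/2+e_1+e_2}x'$, as one reads off from the coefficient of $w\otimes X^-v$. The power of $q$ is a square root of the eigenvalue of the double braiding. Removing it, we define the norm of $x$ as
$$(x,x)=\langle x,-x'\rangle=[e_1][e_2]\big(q^{-e_1}[e_2]+q^{e_2}[e_1]\big)=[e_1][e_2][e_1+e_2]. \tag{2}$$

Put $t=1/\kappa$. The norm is positive for $e_1+e_2<\kappa$, and negative for $e_1,e_2<\kappa<e_1+e_2$. So a cutoff is unavoidable, but there is no sign that $\kappa$ has to be an integer.

## 3 Quantum groups of Hermitian type

### Classical representations

Let $\mathfrak g$ be a complex simple Lie algebra with a real form of Hermitian type, and let $\mathfrak k$ be the complexified maximal compact subalgebra. Long roots have squared length 2, and $h^\vee$ is the dual Coxeter number. There is one noncompact simple root $\alpha_0$, which is long.

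Let $\Phi_n$ be the set of roots in which $\alpha_0$ has coefficient $-1$. They raise the energy by one, and span an abelian subalgebra $\mathfrak p$. Thus $(\beta,\beta')\ge0$ for $\beta,\beta'\in\Phi_n$. As a $\mathfrak k$-module, $\mathfrak p$ is irreducible, with highest weight $\theta=-\alpha_0$ and lowest weight $\gamma$. The Weyl vector satisfies $(\rho,\theta)=-1$ and $(\rho,\gamma)=1-h^\vee$.

All weights are real. A weight $\tau$ is called $\mathfrak k$-dominant if it is the highest weight of a finite-dimensional irreducible $\mathfrak k$-module $F_\tau$. We then put
$$N(\tau)=(\tau,\theta),\qquad e(\tau)=(\tau,\gamma).$$
These are the largest and smallest values of $(\tau,\beta)$ for $\beta\in\Phi_n$. For $so(2,d)$ they are $E+s$ and $E-s$, where $E$ is the energy and $s$ is the first component of the $so(d)$-weight.

Let $\Pi$ be the set of $\lambda$ for which the irreducible highest weight module $L(\lambda)$ is unitary for the real form. It was determined in [8]. One has $e(\lambda)>0$ for $0\ne\lambda\in\Pi$. We need four standard facts, for $\lambda,\mu\in\Pi$.

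* **(C1)** Every weight $\eta$ of $L(\lambda)$ satisfies $(\eta,\beta)\ge e(\lambda)$ for $\beta\in\Phi_n$, since $L(\lambda)$ is a quotient of $S(\mathfrak p)\otimes F_\lambda$.
* **(C2)** If $(\eta,\theta)\ge a$ for all weights $\eta$ of a $\mathfrak k$-module $W$, then every $\mathfrak k$-type of $F_\tau\otimes W$ has $N\ge N(\tau)+a$. Indeed, its highest weight is of the form $\tau+\eta$. In particular, the $\mathfrak k$-types of $L(\lambda)$ have $N\ge N(\lambda)$.
* **(C3)** Every $\mathfrak k$-type $\tau\ne\lambda$ of $L(\lambda)$ satisfies $|\tau+\rho|>|\lambda+\rho|$. This is Parthasarathy's inequality [8].
* **(C4)** $L(\lambda)\otimes L(\mu)$ is a direct sum of modules $L(\nu)$, $\nu\in\Pi$, with finite multiplicities. Each $\nu$ is a $\mathfrak k$-type of $F_\lambda\otimes L(\mu)$. Hence
$$N(\nu)\ge N(\lambda)+e(\mu),\qquad e(\nu)\ge e(\lambda)+e(\mu). \tag{3}$$

### Generic $q$

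Let $\mathbb K$ be the field of meromorphic functions of $t\in\mathbb C$, with the conjugation $f^*(t)=\overline{f(\bar t)}$. Let $\mathcal U$ be the quantized enveloping algebra over $\mathbb K$, with generators $X_i^\pm$ and $K^\xi$ and the Drinfeld–Jimbo relations for $q_i=q^{(\alpha_i,\alpha_i)/2}$ [15]. Modules are graded by weights, and $K^\xi$ acts on the weight $\eta$ by $q^{(\xi,\eta)}$. The coproduct and star are
$$\Delta(X_i^\pm)=X_i^\pm\otimes K^{\alpha_i/2}+K^{-\alpha_i/2}\otimes X_i^\pm,$$
$$(K^\xi)^*=K^{-\xi},\qquad (X_0^+)^*=-X_0^-,\qquad (X_i^+)^*=X_i^-\quad(i\ne0).$$
Omitting $X_0^\pm$ gives the subalgebra $\mathcal U(\mathfrak k)$. The irreducible highest weight module $V(\lambda)$ has an invariant Hermitian form with $(v_\lambda,v_\lambda)=1$.

We use Drinfeld's theorem [7]. Over $\mathbb C[[t]]$, the quantized algebra is isomorphic to $U(\mathfrak g)[[t]]$ by a map which is the identity modulo $t$ and on the Cartan subalgebra. After a twist, the coproduct becomes the classical one, $\mathcal R$ becomes $q^\Omega$, and the associator becomes the Knizhnik–Zamolodchikov (KZ) associator $\Psi$. Here $\Omega$ is the Casimir tensor.

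So $L(\lambda)[[t]]$ is a highest weight module of the quantized algebra. Its invariant form is nondegenerate modulo $t$, and therefore $V(\lambda)$ has the same character as $L(\lambda)$. By the twist, tensor products of the $V(\lambda)$, $\lambda\in\Pi$, are semisimple with the classical multiplicities. Their $\mathfrak k$-types are also the classical ones.

Let $c=\mathrm{flip}\circ\mathcal R$ be the braiding, and put $C(\lambda)=(\lambda,\lambda+2\rho)$. The following properties are standard [7, 15].

* If $v$ is singular of weight $\lambda$ and $w$ has weight $\eta$, then $c(v\otimes w)=q^{(\lambda,\eta)}w\otimes v$.
* The double braiding acts on $V(\nu)\subset V(\lambda)\otimes V(\mu)$ by $q^{C(\nu)-C(\lambda)-C(\mu)}$.
* With $(a\otimes b)^*=b^*\otimes a^*$, the coproduct commutes with the star, and $\mathcal R^*=\mathcal R^{-1}$. So the pairing (1) between $V\otimes W$ and $W\otimes V$ is invariant, and $\langle cx,cy\rangle=\langle x,y\rangle$.

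We now recall the inner product of [4, 5]. Let $u$ be the natural automorphism which acts on $V(\lambda)$ by $q^{C(\lambda)/2}$. Define
$$s_{V,W}=c_{V,W}\,u_{V\otimes W}^{-1}\,(u_V\otimes u_W),\qquad (x,y)=\langle x,s_{V,W}\,y\rangle\quad\text{for }x,y\in V\otimes W. \tag{4}$$

**Lemma 3.1** *The form (4) is invariant and Hermitian, and $c$ is an isometry. The forms on $(V\otimes W)\otimes X$ and $V\otimes(W\otimes X)$ coincide. Tensor products of isometric intertwiners are isometric.*

*Proof.* The map $s$ is natural, preserves $\langle\,,\rangle$, commutes with $c$, and satisfies $s_{W,V}s_{V,W}=1$. Hence $(y,x)^*=\langle sx,y\rangle=\langle x,sy\rangle=(x,y)$ and $(cx,cy)=\langle cx,csy\rangle=(x,y)$. Both forms on a triple product equal $\langle x,\tilde sy\rangle$, where $\tilde s$ is the half twist of three strands composed with $u^{-1}_{V\otimes W\otimes X}(u_V\otimes u_W\otimes u_X)$. The last claim follows from naturality. ∎

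Let $M^\nu_{\lambda\mu}$ be the space of singular vectors of weight $\nu$ in $V(\lambda)\otimes V(\mu)$, with the form (4). Then $V(\lambda)\otimes V(\mu)=\bigoplus_\nu M^\nu_{\lambda\mu}\otimes V(\nu)$ isometrically.

### Specialization

Fix a real number $\kappa>h^\vee-1$ and a point $t_0\in[0,1/\kappa]$. Let $\mathcal A\subset\mathbb K$ be the discrete valuation ring of functions regular at $t_0$. Let $\mathcal U_{\mathcal A}$ be the $\mathcal A$-algebra generated by the $X_i^\pm$ and $K^\xi$, without divided powers. Put
$$V_{\mathcal A}(\lambda)=\mathcal U_{\mathcal A}^-v_\lambda,\qquad V^\vee_{\mathcal A}(\lambda)=\{x\in V(\lambda):(x,V_{\mathcal A}(\lambda))\subset\mathcal A\}.$$
These lattices are stable under $\mathcal U_{\mathcal A}$, and the first is contained in the second. Finally put
$$M^\nu_{\lambda\mu,\mathcal A}=M^\nu_{\lambda\mu}\cap\big(V_{\mathcal A}(\lambda)\otimes V_{\mathcal A}(\mu)\big).$$

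Suppose $t_0>0$, and write $\ell=1/t_0\ge\kappa$. For each finite-dimensional $\mathfrak g$-module $F$, the partial quantum trace of $\mathcal R_{21}\mathcal R$ over $F$ is a central element $z_F$ [7]. It acts on a singular vector of weight $\eta$ by
$$z_F(\eta)=\sum_\xi\dim F_\xi\;q^{2(\xi,\eta+\rho)}.$$

This element lies in $\mathcal U_{\mathcal A}$. To see this, write $\mathcal R$ as a product of $q$-exponentials of root vectors, and assign all factorial denominators to the factor acting on $F$. The resulting divided powers preserve Lusztig's lattice in $F$. The root vectors in the other factor lie in $\mathcal U_{\mathcal A}$, since the only denominator in the braid automorphisms is $2\cos(\pi t/2)$, a unit of $\mathcal A$. In the same way, the modules of $[\mathfrak k,\mathfrak k]$ give central elements of $\mathcal U(\mathfrak k)$ which lie in $\mathcal U_{\mathcal A}$.

Write $\eta\sim\eta'$ if all $z_F(\eta)-z_F(\eta')$ vanish at $t_0$. Characters separate the conjugacy classes of a compact group. So this means that $\eta+\rho$ and $\eta'+\rho$ are conjugate under the affine Weyl group $W\ltimes\ell Q^\vee$, where $Q^\vee$ is the coroot lattice. For weights which differ by compact roots, define $\sim_{\mathfrak k}$ similarly, with the group $W_{\mathfrak k}\ltimes\ell Q_{\mathfrak k}^\vee$.

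The closed fundamental alcove is a strict fundamental domain. Therefore:

**(A)** If two points satisfy $|(x,\alpha)|\le\ell$ for all roots $\alpha$ and are conjugate under the affine Weyl group, then they are conjugate under the finite one. This holds for both $\mathfrak g$ and $\mathfrak k$.

## 4 Unitary many-particle representations

Let $\vartheta$ run over the highest roots of the simple factors of $\mathfrak k$. Let $b$ be the maximum of $(\rho,\vartheta)$ over those $\vartheta$ which are long in $\mathfrak g$, with $b=0$ if there are none:

| | $su(p,p')$ | $sp(2n,\mathbb R)$ | $so(2,d)$, $d\ge4$ | $so^*(2n)$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|
| $b$ | $\max(p,p')-1$ | $0$ | $d-3$ | $n-1$ | $7$ | $11$ |

For $a\ge0$, call a $\mathfrak k$-dominant weight $\tau$ *$a$-small* if
$$e(\tau)\ge a,\qquad N(\tau)\le\ell,\qquad N(\tau)+b<\ell+a .$$
The next lemma says that small weights are separated by central elements.

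**Lemma 4.1** *Let $\tau$ be $a$-small.*

1. *If $\tau'$ is $\mathfrak k$-dominant, $e(\tau')\ge a$ and $\tau'\sim_{\mathfrak k}\tau$, then $\tau'=\tau$.*
2. *If $\eta$ is a weight of $F_\tau$ and $\eta\sim_{\mathfrak k}\tau$, then $\eta=\tau$.*
3. *If $\tau$ is a $\mathfrak k$-type of $L(\sigma)$, where $\sigma\in\Pi$, $e(\sigma)\ge a$ and $\sigma\sim\tau$, then $\sigma=\tau$.*

*Proof.* Put $x=\tau+\rho$ and $m=-(\gamma,\vartheta^\vee)$. We claim that for each $\vartheta$,
$$e(\tau)+m\big((x,\vartheta)-\ell\big)<a. \tag{5}$$
The root $\gamma+m\vartheta$ is the reflection of $\gamma$ in $\vartheta$, so it lies in $\Phi_n$. Thus the left side is at most $N(\tau)+m(\rho,\vartheta)-m\ell$. If $\vartheta$ is long, then $m=1$ and (5) follows from smallness. If $\vartheta$ is short, then $\mathfrak g=sp(2n)$, $m=2$ and $2(\rho,\vartheta)=n-1<\ell$, so the left side is negative. This proves (5). Since $e(\tau)\ge a$, it gives $(x,\vartheta)<\ell$. So $x$ lies in the open fundamental alcove of $\mathfrak k$.

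(1) Suppose $\tau'\ne\tau$. Then $\tau'+\rho$ is the image of $x$ in another dominant alcove. Follow a minimal gallery to that alcove. Each step reflects the current point in a wall $(\cdot,\alpha)=j\ell$, with $j\ge1$ and $\alpha$ a positive compact root, and adds a positive multiple of $\alpha$. Since $(\alpha,\gamma)\le0$, the pairing with $\gamma$ never increases. The first step leads to $x+(\ell-(x,\vartheta))\vartheta^\vee$ for some $\vartheta$. Hence $e(\tau')$ is at most the left side of (5), a contradiction.

(2) The point $\eta+\rho$ lies in the convex hull of $W_{\mathfrak k}x$, so (A) applies. It gives $|\eta+\rho|=|\tau+\rho|$, which for a weight of $F_\tau$ forces $\eta=\tau$.

(3) We have $|(x,\alpha)|<\ell$ for compact $\alpha$. For $\beta\in\Phi_n$,
$$-\ell<e(\tau)+1-h^\vee\le(x,\beta)\le N(\tau)-1<\ell .$$
By (C2), $\sigma$ is also $a$-small, so $\sigma+\rho$ satisfies the same bounds. By (A), $|\sigma+\rho|=|\tau+\rho|$. Now apply (C3). ∎

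We will apply this when $e(\lambda)+e(\mu)>b$. This inequality can fail for the most degenerate representations, but then the problem reduces to a smaller algebra. A connected subdiagram $D$ of the Dynkin diagram which contains $\alpha_0$ defines a subalgebra $\mathfrak g_D$ of Hermitian type. Denote its constant by $b(D)$.

**Lemma 4.2** *Let $\lambda,\mu\in\Pi$ be nonzero, and let $L(\nu)$ occur in $L(\lambda)\otimes L(\mu)$. Then there is such a $D$ with $\lambda+\mu-\nu\in\mathbb ZD$ and $e(\lambda)+e(\mu)>b(D)$.*

*Proof.* We use the classification [8], the Fock space realizations [9], and the $\mathfrak k$-types of scalar modules [10]. If $e(\lambda)+e(\mu)>b$, take the whole diagram. This covers $sp(2n,\mathbb R)$. It also covers $so(2,d)$, where every nonzero element of $\Pi$ has $e\ge(d-2)/2$.

*The case $su(p,p')$.* Take $\Phi_n=\{\varepsilon_i-\varepsilon_j:i\le p<j\}$. Write a $\mathfrak k$-type of $L(\lambda)$ as $(\lambda_p+\tau^+;\,\lambda_{p+1}-\tau^-)$, where $\tau^\pm$ are partitions and the second is read backwards. Let $r^\pm$ be the number of rows of $\lambda^\pm$. The classification says that $e=e(\lambda)\ge r^++r^-$, and that one of the following holds:

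* $e$ is an integer, and $L(\lambda)$ occurs in the Fock space $S(\mathbb C^p\otimes\mathbb C^e)\otimes S(\mathbb C^{p'}\otimes\mathbb C^e)^*$;
* $e>\min(p'-1+r^+,\;p-1+r^-)$.

In both cases $\tau^\pm$ have at most $\lceil e\rceil$ rows. In the first case this is Cauchy's formula. In the second, $\tau$ occurs in $F_\lambda\otimes S(\mathfrak p)$, so the numbers of rows are at most $\min(p,r^++p')$ and $\min(p',r^-+p)$.

Define $\nu^\pm$ relative to $\lambda_p+\mu_p$ and $\lambda_{p+1}+\mu_{p+1}$. By (C4), these partitions contain $\lambda^\pm$ and $\mu^\pm$, and have at most $r^\pm+\lceil e(\mu)\rceil<e(\lambda)+e(\mu)+1$ rows. Take for $D$ the subalgebra $su(p_0,p_0')$ on these rows, with at least one row on each side.

*The case $so^*(2n)$, $n\ge5$.* Here $\Phi_n=\{\varepsilon_i+\varepsilon_j\}$, and nonzero weights in $\Pi$ have $e\ge2$. If $e(\lambda)+e(\mu)\le n-1$, then both terms are at most $n-3$. By the classification, a weight with $e\le n-3$ has $e=2k$, and its module occurs in the Fock space $S(\mathbb C^n\otimes\mathbb C^{2k})\otimes\det^k$. So $\lambda+\mu-\nu$ is supported on the first $m=e(\lambda)+e(\mu)$ coordinates. Take $\mathfrak g_D=so^*(2m)$, with $b(D)=m-1$.

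*The case $E_7$.* Nonzero weights in $\Pi$ have $e\ge8$, except for the scalar weight with $e=4$. Its $\mathfrak k$-types are $\mu+j\theta$, $j\ge0$. Only the square of this module remains to be treated. By (C4), $\nu=\lambda+\mu+j\theta$, and we take $D=\{\alpha_0\}$.

*The case $E_6$.* Use $so(10)$ coordinates in which $\theta$ restricts to $\frac12(1,1,1,1,1)$, so that $\alpha_0$ is joined to $\varepsilon_4+\varepsilon_5$. Nonzero scalar weights in $\Pi$ have $e\ge3$. The other weights have $e\ge4$, with equality only for the $so(10)$-weights $k\varepsilon_1$. Two cases remain.

If both weights are scalar, then $\nu-\lambda-\mu=j\theta+j'\theta'$ by (C4) and [10], where $\theta-\theta'=\varepsilon_2+\dots+\varepsilon_5$. Omit the node $\varepsilon_1-\varepsilon_2$. This gives $so(2,8)$, with $b(D)=5<6$.

Otherwise we may assume that $\lambda$ has $so(10)$-weight $k\varepsilon_1$ and $e(\lambda)=4$, while $\mu$ is scalar with $e(\mu)=3$. The $\mathfrak k$-types of $L(\mu)$ are $\mu+j\theta$. A highest weight of $F_\lambda\otimes F_{\mu+j\theta}$ is the sum of $\mu+j\theta$ and a $gl(5)$-highest weight of $F_\lambda$, because the roots of $gl(5)$ are orthogonal to $\theta$. The latter weights are $\lambda-i(\varepsilon_1+\varepsilon_5)$ for $0\le i\le k$. So we may omit the node $\varepsilon_4-\varepsilon_5$. This gives $su(5,1)$, with $b(D)=4<7$. ∎

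We can now prove the central nondegeneracy statement.

**Proposition 4.3** *Let $\lambda,\mu\in\Pi$, $N(\nu)\le\kappa$ and $0<t_0\le1/\kappa$. Then $c$ maps $M^\nu_{\lambda\mu,\mathcal A}$ isomorphically onto $M^\nu_{\mu\lambda,\mathcal A}$. The form (4) on this lattice is regular and nondegenerate at $t_0$.*

*Proof.* We may assume that $\lambda,\mu\ne0$ and $M^\nu_{\lambda\mu}\ne0$. Choose $D$ as in Lemma 4.2.

The weight spaces of $V(\lambda)$ in $\lambda+\mathbb ZD$ form the irreducible highest weight module of the quantized $\mathfrak g_D$, with the same form and lattices. The corresponding classical module is unitary. The weight $\nu$ space of the tensor product involves only these subspaces, and is killed by $X_i^+$ for $i\notin D$. On passing to $\mathfrak g_D$, the function $N$ is unchanged, $e$ does not decrease, and $h^\vee$ does not increase. So we may carry out the following argument with $\mathfrak g_D$ in place of $\mathfrak g$, and assume that
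$$a:=e(\lambda)+e(\mu)>b .$$
Write $V=V(\lambda)\otimes V(\mu)$.

*Step 1: the projector onto singular vectors lies in $\mathcal U_{\mathcal A}$.*

The weight $\nu$ is $a$-small. The space $V_\nu$ is a finite direct sum of pieces labelled by pairs $(\sigma,\tau)$, where $V(\sigma)\subset V$, and $\tau$ is a $\mathfrak k$-type of $V(\sigma)$ having $\nu$ as a weight. By (C1), $e(\sigma)\ge a$ and $e(\tau)\ge a$. The piece $(\nu,\nu)$ is $M^\nu_{\lambda\mu}$.

The central elements of $\mathcal U$ and of $\mathcal U(\mathfrak k)$ act on each piece by scalars. Suppose that their values on $(\sigma,\tau)$ and on $(\nu,\nu)$ agree at $t_0$. Then $\tau=\nu$ by Lemma 4.1(1), and $\sigma=\nu$ by Lemma 4.1(3). So for every other piece there is such an element $z\in\mathcal U_{\mathcal A}$ for which $z(\nu,\nu)-z(\sigma,\tau)$ is a unit. Hence
$$P=\prod_{(\sigma,\tau)\ne(\nu,\nu)}\frac{z-z(\sigma,\tau)}{z(\nu,\nu)-z(\sigma,\tau)}\;\in\;\mathcal U_{\mathcal A}. \tag{6}$$
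This element projects $V_\nu$ onto $M^\nu_{\lambda\mu}$ along $V_\nu\cap\sum_iX_i^-V$. It does the same in the opposite product, and $\langle Px,y\rangle=\langle x,Py\rangle$.

*Step 2: each factor is self-dual on its low $\mathfrak k$-types.*

Call a $\mathfrak k$-type $\tau$ of $V(\lambda)$ low if $N(\tau)\le\kappa-e(\mu)$. Since $a>b$, low types are $e(\lambda)$-small. By Lemma 4.1(1) and the construction (6), the projector onto a low isotypic component is given on each weight space by an element of $\mathcal U_{\mathcal A}$. So both lattices in $V(\lambda)$ are direct sums of their low isotypic components and a remainder. We claim that their low parts coincide.

First, the low part of $V(\lambda)$ is stable under all $X_i^+$. This is clear for $i\ne0$. By the Serre relations, $X_0^+K^{-\alpha_0/2}$ generates a finite-dimensional adjoint $\mathcal U(\mathfrak k)$-module with weights $-\Phi_n$. So $X_0^+$ maps the type $\tau$ into types $\tau-\beta$ with $\beta\in\Phi_n$, and $N(\tau-\beta)\le N(\tau)$.

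If the claim fails, choose a maximal weight $\eta$ at which it fails. Choose $x\in V^\vee_{\mathcal A}(\lambda)\setminus V_{\mathcal A}(\lambda)$ of weight $\eta$ and of a single low type $\tau$. By maximality, the class of $x$ in the $\mathcal U_{\mathcal A}$-module $V^\vee_{\mathcal A}(\lambda)/V_{\mathcal A}(\lambda)$ is singular. So both centers act on this class by their values at $\eta$. On $x$ itself, they act by their values at $\tau$ and at $\lambda$, respectively.

The class is nonzero, so none of the differences is a unit. Therefore $\eta\sim_{\mathfrak k}\tau$ and $\eta\sim\lambda$. Lemma 4.1(2) and (3) give $\eta=\tau=\lambda$. But the two lattices agree in weight $\lambda$. This proves the claim. The same holds with $\lambda$ and $\mu$ exchanged.

*Step 3: the two lattices of singular vectors are dual.*

Under the pairing (1), the lattices $(V_{\mathcal A}(\lambda)\otimes V_{\mathcal A}(\mu))_\nu$ and $(V^\vee_{\mathcal A}(\mu)\otimes V^\vee_{\mathcal A}(\lambda))_\nu$ are dual. The self-adjoint projector $P$ preserves both, so their images under $P$ are dual. The first image is $M^\nu_{\lambda\mu,\mathcal A}$.

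By (C1) and (C2), a $\mathfrak k$-type which is not low, tensored with the other factor, contains only $\mathfrak k$-types with $N>\kappa$. It does not contain $F_\nu$, so $P$ kills it in weight $\nu$. Thus only low types contribute to the second image. By Step 2, that image is $M^\nu_{\mu\lambda,\mathcal A}$.

*Step 4: the braiding is regular.*

The formula for $\Delta(X_i^-)$ and induction on the weight of the first factor give
$$V_{\mathcal A}(\lambda)\otimes V_{\mathcal A}(\mu)=\mathcal U^-_{\mathcal A}\big(v_\lambda\otimes V_{\mathcal A}(\mu)\big).$$
So $M^\nu_{\lambda\mu,\mathcal A}$ is spanned by the vectors $P(v_\lambda\otimes w)$ with $w\in V_{\mathcal A}(\mu)_{\nu-\lambda}$. Since $c$ is an intertwiner,
$$cP(v_\lambda\otimes w)=q^{(\lambda,\nu-\lambda)}P(w\otimes v_\lambda)\in M^\nu_{\mu\lambda,\mathcal A}.$$
The same holds in the other direction, and the double braiding is a power of $q$. So $c$ is an isomorphism of lattices. On these lattices $s$ differs from $c$ by a power of $q$. Together with Step 3, this proves the proposition. ∎

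Denote the fiber of $M^\nu_{\lambda\mu,\mathcal A}$ at $t_0=1/\kappa$ by $M^\nu_{\lambda\mu}(\kappa)$.

**Theorem 4.4** *Let $\kappa>h^\vee-1$ be real, let $\lambda,\mu,\nu\in\Pi$, and suppose that $N(\nu)\le\kappa$. Then the form (4) is positive definite on $M^\nu_{\lambda\mu}(\kappa)$. The dimension of this space is the multiplicity of $L(\nu)$ in $L(\lambda)\otimes L(\mu)$.*

*Proof.* Each weight space of $V_{\mathcal A}(\lambda)$ is spanned by finitely many monomials which do not depend on $t_0$. Moreover $M^\nu_{\lambda\mu,\mathcal A}$ is a saturated sublattice of the tensor product. So a basis of it at $t_0$ remains a basis at nearby points. We obtain a real-analytic vector bundle over $[0,1/\kappa]$ whose rank is the classical multiplicity.

At $t=0$, the lattice $V_{\mathcal A}(\lambda)$ reduces to a classical highest weight module with the character of $L(\lambda)$, hence to $L(\lambda)$. The operators $\mathcal R$ and $u$ are regular and reduce to $1$. So the form reduces to the restriction of the classical product form, which is positive definite. By Proposition 4.3, it is regular and nondegenerate on the rest of the interval. Its signature is therefore constant. ∎

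The bound cannot be replaced by any number greater than $\kappa+2$. Scalar weights with $e\ge(h^\vee-2)/2$ lie in $\Pi$ [10]. Take $\lambda=\mu$ scalar with $e=\kappa/2+\epsilon$, for small $\epsilon>0$, and let $\nu=2\lambda+\theta$. Then $N(\nu)=\kappa+2+2\epsilon$. The computation takes place in the subalgebra of $\alpha_0$, and (2) gives a negative norm.

We next assemble the multiplicity spaces into a tensor product.

**Definition 4.5** Let $\Pi_\kappa=\{\lambda\in\Pi:N(\lambda)\le\kappa\}$. An object of $\mathcal C_\kappa$ is a family $(H_\lambda)_{\lambda\in\Pi_\kappa}$ of finite-dimensional Hilbert spaces, almost all zero. A morphism is a family of linear maps. The truncated tensor product is
$$(H\,\tilde\otimes\,H')_\nu=\bigoplus_{\lambda,\mu}H_\lambda\otimes H'_\mu\otimes M^\nu_{\lambda\mu}(\kappa).$$

Only finitely many $\nu$ occur. Indeed, the $\mathfrak k$-dominant weights with $0\le e\le N\le\kappa$ form a bounded set, and $\nu-\lambda-\mu$ lies in the root lattice.

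**Theorem 4.6** *For every $\mathfrak g$ of Hermitian type and every real $\kappa>h^\vee-1$, the associator and braiding of $\mathcal U$ specialize at $q=e^{i\pi/\kappa}$ and make $\mathcal C_\kappa$ a braided $C^*$-tensor category. Both are unitary. The simple objects are labelled by $\Pi_\kappa$, and the fusion rules are the classical ones with all $\nu\notin\Pi_\kappa$ omitted. For fixed weights the structure depends real-analytically on $1/\kappa$, and at $1/\kappa=0$ it is that of the classical unitary representations.*

*Proof.* Let $\nu\in\Pi_\kappa$. Decompose the singular vectors of weight $\nu$ in $V(\lambda)\otimes V(\mu)\otimes V(\xi)$ in two ways. This gives the associator over $\mathbb K$,
$$A:\ \bigoplus_\sigma M^\sigma_{\lambda\mu}\otimes M^\nu_{\sigma\xi}\longrightarrow\bigoplus_\sigma M^\sigma_{\mu\xi}\otimes M^\nu_{\lambda\sigma}.$$
By (3), all weights which occur here lie in $\Pi_\kappa$. So the truncation removes no term.

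By Lemma 3.1, $A$ is an isometry. Fix $t_0\in[0,1/\kappa]$ and choose lattice bases on both sides. By Theorem 4.4, both Gram matrices are continuous and positive definite for real $t$ near $t_0$. So the entries of $A$ are bounded there. Being meromorphic, they are regular at $t_0$. Thus $A$ specializes to a unitary map.

The braiding specializes by Proposition 4.3, and is unitary by Lemma 3.1. The pentagon, hexagon and unit identities hold over $\mathbb K$. By (3), those with total weight $\nu\in\Pi_\kappa$ involve only weights in $\Pi_\kappa$, so they specialize too. At $t=0$, the maps $V_{\mathcal A}(\sigma)\to V_{\mathcal A}(\lambda)\otimes V_{\mathcal A}(\mu)$ defined by singular vectors reduce to the classical intertwiners. This gives the last assertion. ∎

The product can also be computed directly at the given value of $q$, by the prescription of [1]. Let $L_q(\lambda)$ be the irreducible highest weight module at $q=e^{i\pi/\kappa}$.

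**Proposition 4.7** *Let $\nu\in\Pi_\kappa$ occur in $L(\lambda)\otimes L(\mu)$. Then the space $S_\nu$ of singular vectors of weight $\nu$ in $L_q(\lambda)\otimes L_q(\mu)$ is $M^\nu_{\lambda\mu}(\kappa)$. The submodule generated by all these $S_\nu$ has the quotient*
$$\bigoplus_\nu M^\nu_{\lambda\mu}(\kappa)\otimes L_q(\nu). \tag{7}$$
*If $e(\lambda)+e(\mu)>b$, there are no other singular vectors of $\mathfrak k$-dominant weight with $N\le\kappa$.*

*Proof.* The module $L_q(\lambda)$ is the fiber of $V_{\mathcal A}(\lambda)$ modulo its null vectors. The element (6) acts as $1$ on every singular vector of weight $\nu$. So $S_\nu$ is the image of $M^\nu_{\lambda\mu}(\kappa)$. The pairing (1) descends to the modules $L_q$, so by Step 3 the map onto $S_\nu$ is injective.

By invariance, the submodules generated by $S_\nu$, and by the singular vectors of a different weight in the opposite product, are orthogonal. For equal weights, their pairing is the product of the pairing on $S_\nu$ with the invariant form of the Verma module. Dividing by the null space gives (7).

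If $e(\lambda)+e(\mu)>b$, Step 1 applies to every $\mathfrak k$-dominant weight of the product with $N\le\kappa$, even when $M^\nu_{\lambda\mu}=0$. This proves the last claim. ∎

Suppose that $\kappa$ is an integer and $\nu\in\Pi_\kappa$ is integral with $e(\nu)\ge h^\vee-2$. Then $L_q(\nu)$ is finite-dimensional and unitary, by [3, Theorems 3.2 and 5.1]. By (3), these weights together with $0$ are closed under $\tilde\otimes$. So they form a unitary braided category of finite-dimensional unitary representations of the noncompact quantum group. For $so(2,3)$ we have $h^\vee-2=1$. The nonzero weights are then exactly the integral physical weights $s+1\le E\le\kappa-s$ of [1], and (7) is the product of [1, Definition 4.8].

**Corollary 4.8** *Let $\lambda_1,\dots,\lambda_n,\nu\in\Pi$. Consider the KZ connection*
$$d-\kappa^{-1}\sum_{i<j}\Omega_{ij}\,d\log(z_i-z_j)\quad\text{on}\quad\mathrm{Hom}_{\mathfrak g}\big(L(\nu),L(\lambda_1)\otimes\dots\otimes L(\lambda_n)\big),$$
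*for real $\kappa$ with $\kappa>h^\vee-1$ and $\kappa\ge N(\nu)$. The semisimplification of its monodromy is unitarizable. For all but finitely many such $\kappa$, the monodromy itself is unitarizable.*

*Proof.* Theorem 4.6 gives a unitary braid representation of the same dimension, which is the specialization of a representation over $\mathbb K$. The KZ monodromy is entire in $t$. By Drinfeld's theorem the two are equivalent over $\mathbb C((t))$, hence over $\mathbb K$. So their characters agree at every $\kappa$ in the range. An invertible meromorphic intertwiner is regular and invertible at all but finitely many points of a bounded interval. ∎

The conclusion of [1] asks for a symmetrization axiom for identical particles. The natural candidate uses the unitary involutions $s_1=s\otimes1$ and $s_2=1\otimes s$ in place of transpositions. For finite-dimensional modules at generic $q$, this is known to give too few states in most cases [16]. Here it always does.

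**Proposition 4.9** *For each nonzero $\lambda\in\Pi$ there is a $\nu\in\Pi$ with the following property. For all but finitely many $\kappa$ as in Corollary 4.8, the common fixed space of $s_1,s_2$ in $\mathrm{Hom}(\nu,\lambda\tilde\otimes\lambda\tilde\otimes\lambda)$ has dimension less than the multiplicity of $L(\nu)$ in $S^3L(\lambda)$. The same holds for $-s_1,-s_2$ and $\Lambda^3L(\lambda)$.*

*Proof.* The tensor $\varphi=[\Omega_{12},\Omega_{23}]$ is a nonzero invariant element of $\Lambda^3\mathfrak g$. So it maps $S^3L(\lambda)$ to $\Lambda^3L(\lambda)$. We first show that this map is not zero.

The elements of $\mathfrak g$ which kill all vectors of sufficiently high energy form an ideal. It does not contain the energy operator, so it is zero. We can therefore choose finitely many vectors, with energies differing pairwise by at least 3, whose common annihilator in $\mathfrak g$ is zero. For their sum $v$, the map $X\mapsto Xv$ is injective. Hence $\varphi(v\otimes v\otimes v)\ne0$. Choose $\nu$ so that $\varphi x_0\ne0$ for some symmetric singular vector $x_0$ of weight $\nu$.

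It suffices to prove the inequality over $\mathbb C((t))$. By Drinfeld's theorem we may take $s_1=P_{12}$ and $s_2=\Psi^{-1}P_{23}\Psi$. Here $P_{ij}$ are the transpositions, and $\Psi=1+kt^2\varphi+O(t^3)$ with $k\ne0$. Fixed vectors reduce to symmetric ones modulo $t$. If the dimensions were equal, $x_0$ would lift to a fixed vector $x_0+tx_1+t^2x_2+\cdots$. Then $x_2$ would be fixed by $P_{12}$, and $x_2+k\varphi x_0$ by $P_{23}$. The antisymmetrizer would kill both, and hence would kill the nonzero alternating vector $\varphi x_0$. This is a contradiction.

Since $\varphi$ is skew-adjoint, it is also nonzero on the alternating singular vectors of weight $\nu$. The same argument, with the symmetrizer, treats $\Lambda^3$. ∎

## 5 Conclusion

The positive-energy representations of every Hermitian group admit a deformation in which composition and exchange of particles are unitary. The only change in the spectrum is the cutoff $N\le\kappa$, and the classical theory is recovered as $\kappa\to\infty$. For the Anti-de Sitter groups this supplies many-particle Hilbert spaces in every dimension, for massive particles, massless particles and singletons alike. Proposition 4.9 shows that the braiding does not reproduce Bose or Fermi statistics, so identical particles in these categories should be treated with braid statistics.

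Some limitations should be noted. The categories $\mathcal C_\kappa$ have no duals, because energies add. For general real weights, Theorem 4.6 concerns the multiplicity spaces, and makes no claim that the whole module $L_q(\lambda)$ is unitary. We have not treated $\kappa\le h^\vee-1$, nor the Anti-de Sitter superalgebras.
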